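\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ph}{\varphi}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
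\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hol}{\mathfrak{hol}}

\title{Integrable Sigma Models: a Converse Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal determined elliptic integrable systems are sigma models with a Wess--Zumino term. We address the converse question: which sigma models are integrable? Consider an arbitrary holomorphic metric and closed 3-form. Suppose that the field equation has a Lax pair with values in a simple Lie algebra, whose two components have disjoint poles on a compact Riemann surface, and which satisfies three nondegeneracy conditions. We prove that the model is locally one of those that four-dimensional Chern--Simons theory attaches to a curve, a meromorphic 1-form and a Lagrangian subalgebra at the poles of this form. These data are determined by the target geometry. No symmetry and no $r$-matrix is assumed. It follows that the conserved quantities of the Lax pair automatically Poisson commute. It also follows that an irreducible Riemannian target of dimension at least three must have the holonomy representation of a symmetric space. The main step is the construction, from the closedness of the 3-form, of an invariant bilinear form on the Lie algebra generated by the Lax pair.
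\end{abstract}

\section*{Introduction}

Khemar \cite{Kh} gave a geometric interpretation of Terng's elliptic integrable systems \cite{Te}. In particular he identified the maximal determined system of a $k'$-symmetric space with a sigma model with a Wess--Zumino term. Integrable sigma models are therefore not confined to symmetric spaces, and one would like to know all of them. This paper determines those which have a nondegenerate Lax pair.

\subsection{Sigma models and Lax pairs}

A \emph{sigma model} is a complex manifold $N$ of dimension $n\ge1$ with a holomorphic metric $g$ and a closed holomorphic 3-form $H$. Real analytic models are included by complexification. Define $H(X,Y)$ by $g(H(X,Y),Z)=H(X,Y,Z)$, and put $\nabla^\pm=\nabla^g\pm\frac12H$. The field equation for a map $f(\sigma^+,\sigma^-)$ into $N$ is
\begin{equation}\label{field}
\nabla^+_{\partial_+}\partial_-f=0 .
\end{equation}
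On a Riemann surface one takes $\partial_+=\partial_z$ and $\partial_-=\partial_{\bar z}$. For $H=0$ this is the harmonic map equation.

Let $G$ be the adjoint group of a simple complex Lie algebra $\g$. Let $C$ be a compact Riemann surface, $S_+,S_-\subset C$ disjoint finite sets, and $S=S_+\cup S_-$.

\begin{defn}
A \emph{Lax pair} consists of a holomorphic $G$-bundle $\cP$ over $N\times C$ and two meromorphic connections $D^\pm$ in the directions of $N$, with poles only along $N\times S_\pm$. We require that the connection with components $D^+_{\partial_+f}$ and $D^-_{\partial_-f}$ be flat for every solution $f$ of \eqref{field}.
\end{defn}

In a trivialization $D^+=d+a$ and $D^-=d+b$, and the flat connection is the familiar $a(\partial_+f)\,d\sigma^++b(\partial_-f)\,d\sigma^-$. Let $F^\pm$ be the curvature of $D^\pm$, and let $\ph=D^+-D^-$.

For $y\in N$, let $\hol_\pm(y)$ be the infinitesimal holonomy algebra of $D^\pm$. It is the span of the values at $y$ of $F^\pm$ and its iterated $D^\pm$-derivatives. Let $\fL(y)$ be the Lie algebra generated by the $\ph(X)$ and $F^-(X,Y)$ with $X,Y\in T_yN$. These algebras consist of meromorphic sections of $\ad\cP$ over $\{y\}\times C$.

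\begin{defn}
The Lax pair is \emph{admissible at} $x\in N$ if the following conditions hold.
\begin{itemize}
\item[(A1)] The values of $\fL(x)$ at some point of $C\setminus S$ span the fibre of $\ad\cP$.
\item[(A2)] At each point of $S$, the elements of $\fL(x)$ have poles of unbounded order.
\item[(A3)] Let $y$ be near $x$, $X\in T_yN$ and $u\in\hol_\pm(y)$. If $\ph(X)+u$ has no pole on $S_\pm$, then $X=0$ and $u=0$.
\end{itemize}
\end{defn}

Condition (A1) says that the gauge algebra is not too large, and (A2) says that no pole is apparent. Condition (A3) says that the Lax pair detects every direction in $N$. A violation gives a nonzero operator $D^\pm_X\pm u$ with no pole at all. So (A3) holds, for instance, if the bundles $\cP_y$ have no infinitesimal automorphisms and their Kodaira--Spencer map is injective. Some condition of this kind is needed, because a Lax pair on $N$ is also a Lax pair on any product $N\times N'$.

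\subsection{Spectral data}

Let $\pi\colon C\to C'$ be a branched covering of compact Riemann surfaces, with function fields $k\subset K$. Let $P$ be a $G$-bundle on $C$, and let $\fG$ be a $k$-form of the $K$-Lie algebra of meromorphic sections of $\ad P$. Its Killing form $\langle\,,\rangle$ has values in $k$.

For $p\in C'$ let $\fG_p$ be the completion at $p$. Let $\fo_p\subset\fG_p$ be the subalgebra of elements which are holomorphic, as sections of $\ad P$, at all points over $p$. Two disjoint nonempty finite sets $\Sigma_\pm\subset C'$ split the ad\`eles of $\fG$ and the product of the $\fo_p$:
\[
\fG_{\mathbb A}=\fG_+\oplus\fG_-\oplus\fG_0\ \supset\ \fo_+\oplus\fo_-\oplus\fo_0 .
\]
The three summands correspond to $\Sigma_+$, to $\Sigma_-$, and to the points outside $\Sigma=\Sigma_+\cup\Sigma_-$. A meromorphic 1-form $\omega\neq0$ on $C'$ gives the nondegenerate invariant forms $(\,,)_+$, $(\,,)_-$, $(\,,)_0$ on them, defined by $\sum_p\Res_p\langle u,v\rangle\omega$.

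\begin{defn}\label{datum}
A \emph{spectral datum} consists of these objects and a subalgebra $\fl\subset\fo_0$ such that
\begin{itemize}
\item[(i)] $\fo_+$ and $\fo_-$ are isotropic;
\item[(ii)] $\fl^\perp=\fl$ in $\fG_0$;
\item[(iii)] $\fG\cap(\fo_+^\perp\oplus\fo_-\oplus\fl)=0$ and $\fG\cap(\fo_+\oplus\fo_-^\perp\oplus\fl)=0$.
\end{itemize}
An isomorphism of spectral data is an isomorphism of the tuples $(C',\fG,\omega,\fo_\pm,\fl)$.
\end{defn}

Condition (ii) is finite dimensional. It forces $\fo_p^\perp\subset\fo_p$ for $p\notin\Sigma$. Since $\langle\fo_p,\fo_p\rangle$ is holomorphic, it follows that $\omega$ \emph{has no zero outside} $\Sigma$, and that $\fo_p^\perp=\fo_p$ where $\omega$ has no pole. So $\fl$ is just a Lagrangian subalgebra of $\bigoplus_p\fo_p/\fo_p^\perp$, the sum being over the poles of $\omega$ outside $\Sigma$. In the language of four-dimensional Chern--Simons theory, $\omega$ is the twist form and $\fl$ is the boundary condition.

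\subsection{The results}

\begin{main}\label{A}
\begin{itemize}
\item[(a)] Every spectral datum defines a germ of sigma model $(N,x,g,H)$ with a Lax pair satisfying {\rm(A3)}. Here $N$ is a germ of double coset space, $T_xN=\fo_+^\perp/\fo_+$, and
\begin{equation}\label{gH}
g(X,Y)=\sum_{p\in\Sigma_+}\Res_p\langle\ph X,\ph Y\rangle\,\omega,\qquad
H(X,Y,Z)=\sum_{p\in\Sigma_+}\Res_p\langle[\ph X,\ph Y],\ph Z\rangle\,\omega .
\end{equation}
\item[(b)] Conversely, let a sigma model have a Lax pair admissible at $x$. Near $x$ it is isomorphic, together with its Lax pair, to the model of a spectral datum.
\item[(c)] Up to isomorphism, the datum obtained in {\rm(b)} depends only on the germ of $(g,H)$ at $x$, and not on the Lax pair.
\end{itemize}
\end{main}

Thus the twist form always exists. The curve $C'$ and the form $\omega$ are invariants of the target geometry.

A Lax pair gives conserved quantities, but in general nothing guarantees that they commute. For $p\in C\setminus S$ and a holomorphic class function $\chi$ on $G$, let $W_{p,\chi}$ be the value of $\chi$ on the holonomy of the Lax connection around a spatial circle.

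\begin{main}\label{B}
Let $N$ be connected, with a Lax pair admissible at some point. Then all the functions $W_{p,\chi}$ Poisson commute on the phase space of contractible loops.
\end{main}

\begin{main}\label{C}
Let a sigma model with $n\ge3$ have a Lax pair admissible at $x$. Suppose that the local holonomy representation of $\nabla^-$ at $x$ is the complexification of an irreducible Euclidean representation. Then it is the isotropy representation of a semisimple symmetric pair. Moreover $\Sigma_+$ is one point, at which $\omega$ has order $0$ or $1$. If $\nabla^+$ satisfies the same hypothesis, then $C'$ has genus at most $2$.

In particular, the harmonic map equation of a Riemannian manifold with holonomy $SU(m)$ $(m\ge2)$, $Sp(m)$, $G_2$ or $Spin(7)$ has no admissible Lax pair.
\end{main}

The maximal determined elliptic systems of simple Lie algebras are admissible. They correspond to $\omega=dw/(1-w)^2$ on the Riemann sphere (\S\ref{example}).

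We do not treat non-simple gauge algebras, common poles of $D^+$ and $D^-$, or pairs violating (A2) or (A3), such as that of the conformal Wess--Zumino--Witten model. The classification is local and over $\C$; we do not list real forms.

\subsection{Related subjects and works, and motivations}

\paragraph{Constructions.}
The symmetric space models go back to Eichenherr--Forger \cite{EF}, and the $\mathbb Z_m$-graded ones to Young \cite{Yo} and Khemar \cite{Kh}. The most general constructions come from affine Gaudin models (Vicedo \cite{Vi}) and from four-dimensional Chern--Simons theory (Costello--Yamazaki \cite{CY}); see also \cite{DLMV,LV,De,Se}. They all start from $\omega$. Theorem~\ref{A}(a) is a version of these constructions, and we claim no novelty for it. For models built in this way, involutivity is derived from Maillet's bracket \cite{Ma,Vi}.

\paragraph{The converse problem.}
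Mohammedi \cite{Mo} wrote down the equations which a Lax pair imposes on an arbitrary target, and found solutions of them. To our knowledge it was not known that a Lax pair forces the existence of $\omega$. Theorem~\ref{A}(b),(c), and Theorems~\ref{B} and~\ref{C} under the present hypotheses, appear to be new. The closest analogue is the Belavin--Drinfeld classification of classical $r$-matrices \cite{BD}. There the invariant form is part of the input. Here it has to be constructed from the metric.

\section*{Notations, conventions and general definitions}

We identify a section $u$ of $\ad\cP$ with the operator $\ad u$. The curvature of $\nabla^\pm$ is $R^\pm$. For any 3-form $H$ one has
\begin{equation}\label{bismut}
\nabla^+_XY-\nabla^-_YX=[X,Y],\qquad
g(R^+(X,Y)Z,W)-g(R^-(Z,W)X,Y)=\tfrac12\,dH(X,Y,Z,W).
\end{equation}
The second identity (see \cite{Bi}) holds because the terms quadratic in $H$ have pair symmetry, while the linear terms add up to $\frac12dH$. The \emph{mirror} of a statement is obtained by exchanging $+$ and $-$, which reverses the signs of $H$ and $\ph$.

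We use two classical facts about the ad\`eles of a curve \cite[Ch.~II]{Serre}.
\begin{itemize}
\item \emph{Strong approximation.} A finite dimensional $k$-vector space is dense in its ad\`eles as soon as one point of the curve is omitted.
\item \emph{Duality.} The continuous functionals on the ad\`eles of $k$ which vanish on $k$ are the maps $h\mapsto\sum\Res h\omega$ with $\omega$ meromorphic. Consequently $\fG^\perp=\fG$, and $\fG_{\mathbb A}/(\fG+U)$ is dual to $\fG\cap U^\perp$ for each open bounded subspace $U$.
\end{itemize}

\section{The Lie algebra of a Lax pair}

\subsection{The structure equations}\label{structure}

Local solutions of \eqref{field} exist with arbitrary first derivatives at a point. Hence $D^\pm$ form a Lax pair if and only if
\begin{equation}\label{L}
[D^+_X,D^-_Y]=D^-_{\nabla^+_XY}-D^+_{\nabla^-_YX}
\end{equation}
for all vector fields $X,Y$.

\begin{lemma}
Equation \eqref{L} implies
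\begin{gather}
D^+_X\ph(Y)=\ph(\nabla^+_XY)+F^+(X,Y),\qquad D^-_X\ph(Y)=\ph(\nabla^-_XY)-F^-(X,Y),\label{e1}\\
[\ph X,\ph Y]=F^+(X,Y)+F^-(X,Y)+\ph(H(X,Y)),\label{e2}\\
D^+_XF^-(Y,Z)=F^-(\nabla^+_XY,Z)+F^-(Y,\nabla^+_XZ)-\ph(R^-(Y,Z)X),\label{e3}
\end{gather}
and the mirror of \eqref{e3}.
\end{lemma}

\begin{proof}
Expanding $[D^\pm_X,D^+_Y-D^-_Y]$ with \eqref{L} and \eqref{bismut} gives \eqref{e1}. The difference of its two equations is \eqref{e2}.

For \eqref{e3}, apply the Jacobi identity and \eqref{L} to $[D^+_X,[D^-_Y,D^-_Z]-D^-_{[Y,Z]}]$. The result is
\[
F^-(\nabla^+_XY,Z)+F^-(Y,\nabla^+_XZ)+D^-_V-D^+_{R^-(Y,Z)X}
\]
for some vector field $V$. This operator has order zero, so $V=R^-(Y,Z)X$.
\end{proof}

Fix $x\in N$. Let $\cO$ and $\cT$ be the germs at $x$ of functions and of vector fields. Let $\cL_\pm$ be the smallest $D^\pm$-stable $\cO$-module containing all the $F^\pm(X,Y)$. Its elements are germs of sections along $\{x\}\times C$, with poles only along $N\times S_\pm$. Put
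\[
\cL=\cL_++\ph(\cT)+\cL_- .
\]

\begin{lemma}\label{stable}
The module $\cL_\pm+\ph(\cT)$ is stable under $D^\pm$, and $D^\mp\cL_\pm\subset\cL_\pm+\ph(\cT)$. The module $\cL$ is stable under $D^+$ and $D^-$. It is the Lie algebra over $\cO$ generated by the $\ph(X)$ and the $F^-(X,Y)$.
\end{lemma}

\begin{proof}
The first assertion is \eqref{e1}. For $u\in\cL_+$, the operator $\ad u$ is an $\cO$-linear combination of the $D^+_X$ and their iterated commutators. So it preserves every $D^+$-stable module. Therefore
\[
D^-_Xu=D^+_Xu+[u,\ph X]\in\cL_++\ph(\cT).
\]
With the mirror statement, this shows that $\cL$ is stable under both connections. For the same reason $\cL$ is stable under $\ad\cL$.

The subalgebra generated by the $\ph(X)$ and $F^-(X,Y)$ contains the $F^+(X,Y)$ by \eqref{e2}. It is stable under $D^\pm$ by \eqref{e1}, \eqref{e3} and the equality $D^+-D^-=\ad\ph$. So it is all of $\cL$.
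\end{proof}

The values at $x$ of $\cL$ and $\cL_\pm$ are thus $\fL=\fL(x)$ and $\fL_\pm=\hol_\pm(x)$. Put $T=\ph(T_xN)$.

From now on we assume (A3). Then $\ph$ is injective, and
\begin{equation}\label{split}
\cL=\cL_+\oplus\ph(\cT)\oplus\cL_-,\qquad \fL=\fL_+\oplus T\oplus\fL_- .
\end{equation}
We write $u=u_++\ph(\pr u)+u_-$ accordingly. An element of $\fL$ has no pole on $S_\pm$ if and only if it belongs to $\fL_\mp$.

On $(\cL_\pm+\ph(\cT))/\cL_\pm\cong\cT$, the connection $D^\pm$ induces $\nabla^\pm$. An element $u\in\cL_\pm$ induces an endomorphism $r^\pm(u)$ of $\cT$, and
\begin{equation}\label{r}
r^\pm(F^\pm(X,Y))=R^\pm(X,Y),\qquad r^\pm(D^\pm_Xu)=\nabla^\pm_Xr^\pm(u).
\end{equation}

\subsection{The invariant form}

\begin{thm}\label{form}
There is a symmetric $\cO$-bilinear form $\beta$ on $\cL$, parallel for $D^+$ and $D^-$, such that $\beta(\ph Z,u)=g(Z,\pr u)$. It is $\ad$-invariant, and $\cL_+$, $\cL_-$ are isotropic. It induces a form on $\fL$.
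\end{thm}

\begin{proof}
We construct the graph of $\beta$ in $\cL\oplus\cL^*$, where $\cL^*=\operatorname{Hom}_\cO(\cL,\cO)$. The connections $D^\pm$ act on this module and satisfy \eqref{L}. They preserve the skew form $[(u,e),(u',e')]=e(u')-e'(u)$. Put
\begin{gather*}
s(Z)=\bigl(\ph Z,\ g(Z,\pr\,\cdot\,)\bigr),\\
s^+(Y,Z)=D^+_Ys(Z)-s(\nabla^+_YZ),\qquad s^-(Y,Z)=s(\nabla^-_YZ)-D^-_Ys(Z).
\end{gather*}
Let $\cV_\pm$ be the smallest $D^\pm$-stable submodule containing $s(\cT)$, and let $\cV=\cV_++\cV_-$.

\emph{Step 1: the analogue of \eqref{e3}.} We claim that
\begin{equation}\label{key}
D^+_Xs^-(Y,Z)=s^-(\nabla^+_XY,Z)+s^-(Y,\nabla^+_XZ)-s(R^-(Y,Z)X).
\end{equation}
The first component of $s^-(Y,Z)$ is $F^-(Y,Z)$, so the first component of \eqref{key} is \eqref{e3}. The second component of $s^-(Y,Z)$ is the functional
\begin{equation}\label{second}
u\longmapsto g(Z,\ \pr D^-_Yu-\nabla^-_Y\pr u)=g(r^+(u_+)Y,Z).
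\end{equation}
Indeed the middle expression vanishes on $\cL_-+\ph(\cT)$, while $\pr D^-_Yu=\pr[u,\ph Y]$ for $u\in\cL_+$. So the second component of \eqref{key} reads
\[
g\Bigl(\bigl(\nabla^+_Xr^+(u_+)-r^+((D^+_Xu)_+)\bigr)Y,\ Z\Bigr)=-g(R^-(Y,Z)X,\ \pr u).
\]
Both sides vanish for $u\in\cL_+$ by \eqref{r}, and for $u\in\cL_-$ by Lemma~\ref{stable}. For $u=\ph W$ we have $(D^+_Xu)_+=F^+(X,W)$, and the equation becomes
\[
g(R^+(X,W)Y,Z)=g(R^-(Y,Z)X,W).
\]
By \eqref{bismut}, this is exactly $dH=0$. The mirror of \eqref{key} follows in the same way.

\emph{Step 2: $\cV$ is stable under both connections.} Let $\mathcal U\subset\cV$ be the module generated by $\cV_-$ and the $s^+(Y,Z)$. It is $D^-$-stable, by the mirror of \eqref{key}. Consider the elements $v\in\cV_-$ such that $D^+_Xv\in\mathcal U$ for all $X$. They form a submodule containing $s(\cT)$, which is $D^-$-stable by \eqref{L}. Hence $D^+\cV_-\subset\mathcal U\subset\cV$. Likewise $D^-\cV_+\subset\cV$.

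\emph{Step 3: $\cV$ is isotropic.} Consider the pairs $(\ph W+u,e)$ with
\begin{equation}\label{shape}
u\in\cL_+,\qquad e(\cL_+)=0,\qquad e(\ph Z)=g(W,Z)\quad\text{for all }Z.
\end{equation}
They form a module which contains $s(\cT)$, and which is $D^+$-stable because $\nabla^+g=0$. So it contains $\cV_+$. Such pairs are skew-orthogonal to $s(\cT)$. The same holds for $\cV_-$. The skew-orthogonal of $\cV$ therefore contains $s(\cT)$. By Step 2 it is stable under $D^\pm$, so it contains $\cV$.

\emph{Step 4: the form.} The module $\cV$ projects onto $\cL$ and is isotropic. So it is the graph of a symmetric form $\beta$, which is parallel by Step 2. Each $\ad u$ with $u\in\cL$ is a combination of the $D^\pm_X$ and their commutators, so $\beta$ is $\ad$-invariant. The isotropy of $\cL_\pm$ follows from \eqref{shape} and its mirror.

\emph{Step 5: evaluation at $x$.} Let $\mathcal I$ be the ideal of elements of $\cL$ which vanish at $x$. By \eqref{split}, if $u\in\mathcal I$ then $u_\pm\in\mathcal I$ and $\pr u$ vanishes at $x$. The elements $v$ for which $\beta(v,\mathcal I)$ vanishes at $x$ form a Lie subalgebra over $\cO$. It contains $\ph(\cT)$. It contains $F^-(Y,Z)$ by \eqref{second}, since $r^+(u_+)Y=\pr[u_+,\ph Y]$. By Lemma~\ref{stable} it is all of $\cL$.
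\end{proof}

By \eqref{e2} we have $g(X,Y)=\beta(\ph X,\ph Y)$ and $H(X,Y,Z)=\beta([\ph X,\ph Y],\ph Z)$.

\subsection{Bibliographical remarks and summary of the results}

Equation \eqref{L} is an invariant form of the equations in \cite{Mo}. The study of the algebra generated by a Lax pair goes back to Wahlquist--Estabrook \cite{WE}. Theorem~\ref{form} is modelled on Kac's construction of the invariant form of a Kac--Moody algebra \cite[Theorem 2.2]{Kac}. The condition $dH=0$ plays the role of the symmetrizability of the Cartan matrix.

\section{The spectral datum of a Lax pair}\label{extract}

In this section the Lax pair is admissible at $x$, and $P=\cP_x$. We show that $(\fL,\fL_\pm,\beta)$ determines a spectral datum.

\subsection{The curve}

Let $K$ be the function field of $C$, and $\fM$ the $K$-Lie algebra of meromorphic sections of $\ad P$. By (A1), $K\fL=\fM$. Let $\cA\subset\End_K\fM$ be the unital $\C$-algebra generated by $\ad\fL$, and let $\mathcal Z$ be its centre.

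We use the theorem of Small and Warfield \cite{SW}: \emph{a finitely generated prime algebra of Gelfand--Kirillov dimension one is a finite module over its centre}. The centre is then finitely generated, by the Artin--Tate lemma.

\begin{prop}\label{curve}
The fraction field $k$ of $\mathcal Z$ is the function field of a curve $C'$, with a covering $\pi\colon C\to C'$. Moreover:
\begin{itemize}
\item[(i)] $\fG=k\fL$ is a $k$-form of $\fM$, and $k\cA=\End_k\fG$.
\item[(ii)] $S_\pm=\pi^{-1}(\Sigma_\pm)$ for disjoint nonempty finite sets $\Sigma_\pm$. The integral closure $R$ of $\mathcal Z$ is the ring of elements of $k$ with no pole outside $\Sigma$.
\item[(iii)] $R\fL$ is a finite $R$-module. There is a nonzero $c\in\mathcal Z$ with $cR\subset\mathcal Z$ and $cR\fL\subset\fL$.
\item[(iv)] $\beta(zu,v)=\beta(u,zv)$ for $z\in\mathcal Z$.
\end{itemize}
\end{prop}

\begin{proof}
The adjoint representation of $\g$ is irreducible, so Burnside's theorem gives $K\cA=\End_K\fM$. Hence $\cA$ is prime and $\mathcal Z=\cA\cap K$. The algebra $\cA$ is finitely generated, because $\fL$ is. It is infinite dimensional by (A2). Products of $j$ generators have poles of order $O(j)$, all on $S$, so $\cA$ has linear growth. By \cite{SW}, $\cA$ is finite over $\mathcal Z$, and $\mathcal Z$ is a finitely generated domain of dimension one. This gives $C'$ and $\pi$.

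(i) The algebra $k\cA$ is prime and finite dimensional over its centre $k$, hence central simple. So the surjection $K\otimes_kk\cA\to\End_K\fM$ is bijective. Since $\ad\fG\subset k\cA$, the surjection $K\otimes_k\fG\to\fM$ is bijective too. A dimension count gives $k\cA=\End_k\fG$.

(iii) The Lie generators of $\fL$ generate it as an $\cA$-module. So $\fL$, $R$ and $R\fL$ are finite $\mathcal Z$-modules. We take for $c$ a common denominator.

(ii) The ring $R$ consists of the functions regular outside some finite set $\Sigma\subset C'$. By (iii), $\fL$ has poles of unbounded order at $q\in C$ exactly when $\pi(q)\in\Sigma$. So $S=\pi^{-1}(\Sigma)$ by (A2).

For any $q$ over $p$, a subset of $\fG$ has poles of bounded order at $q$ if and only if it is bounded in $\fG_p$. If the fibre over $p$ met both $S_+$ and $S_-$, then $\fL_-$ and $\fL_+$ would both be bounded in $\fG_p$. By \eqref{split} so would $\fL$, contradicting (A2). Finally $S_\pm\ne\emptyset$ by (A3).

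(iv) The operator $\ad u_1\cdots\ad u_j$ has the adjoint $(-1)^j\ad u_j\cdots\ad u_1$, both for $\beta$ and for the Killing form. Scalars are self-adjoint for the Killing form.
\end{proof}

In the notation of the Introduction, the remark following \eqref{split} becomes
\begin{equation}\label{cap}
\fL\cap\fo_+=\fL_-,\qquad \fL\cap\fo_-=\fL_+ .
\end{equation}
By (iii) and strong approximation, $\fL$ is dense in $\fG_+$, and also in $\fG_-$.

\subsection{The twist form}

\begin{thm}\label{twist}
There is a unique meromorphic 1-form $\omega\ne0$ on $C'$ such that
\[
\beta(u,v)=(u,v)_+=-(u,v)_-\qquad\text{for all }u,v\in\fL .
\]
\end{thm}

\begin{proof}
\emph{Continuity.} Fix $u\in\fL$. By strong approximation there are nonzero $z_1,z_2\in1+cR\subset\mathcal Z$ which have no common zero on $C'\setminus\Sigma$ and vanish to high order on $\Sigma_+$. If this order is high enough, then $z_iu\in\fL_-$ by \eqref{cap}. Since $R$ is integral over $\mathcal Z$, the $z_i$ generate the unit ideal of $\mathcal Z$, say $y_1z_1+y_2z_2=1$.

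If $v\in\fL$ is close enough to $0$ in $\fG_+$, then $y_iv\in\fL_-$. As $\fL_-$ is isotropic,
\[
\beta(u,v)=\beta(z_1u,y_1v)+\beta(z_2u,y_2v)=0 .
\]
So $\beta(u,\cdot)$ extends to a continuous functional on $\fG_+$.

\emph{Local forms.} Fix any meromorphic 1-form $\omega_0\neq0$. By the previous step there is a linear map $\Theta\colon\fL\to\fG_+$ with
\[
\beta(u,v)=\sum_{p\in\Sigma_+}\Res_p\langle\Theta u,v\rangle\,\omega_0 .
\]
Invariance of $\beta$ shows that $\Theta$ commutes with $\ad\fL$, hence with $\cA$. So it extends to a $k$-linear map $\fG\to\fG_+$ commuting with $k\cA=\End_k\fG$. Such a map is multiplication by a scalar of $k_p$ on each summand $\fG_p$.

Thus $\beta=\sum_{\Sigma_+}\Res\langle\,,\rangle\omega_+$, where $\omega_+$ is a collection of formal Laurent differentials at $\Sigma_+$. It is unique, by density. In the same way $\beta=-\sum_{\Sigma_-}\Res\langle\,,\rangle\omega_-$.

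\emph{Globalization.} The functional
\[
h\longmapsto\sum_{\Sigma_+}\Res h\omega_++\sum_{\Sigma_-}\Res h\omega_-
\]
vanishes on the nonzero fractional ideal $\mathfrak a$ of $R$ spanned by $\langle cR\fL,cR\fL\rangle$. Regard it as a functional on the ad\`eles whose part outside $\Sigma$ lies in the closure of $\mathfrak a$. These ad\`eles meet $k$ in $\mathfrak a$, and together with $k$ they span all ad\`eles. So the functional extends continuously to all ad\`eles, vanishing on $k$. By duality, $\omega_+$ and $\omega_-$ are the expansions of one meromorphic form $\omega$. It is nonzero because $\beta|_T=g$.
\end{proof}

In particular $\beta$ is nondegenerate on $\fL$.

\subsection{The Lagrangian subalgebra}

Let $\fl$ be the closure of $\fL$ in $\fG_0$. It is a subalgebra of $\fo_0$. By Proposition~\ref{curve}(iii) it is open, and $\fG\cap\fl=\fL$.

\begin{prop}\label{isdatum}
The objects $(C',\fG,\omega,\fo_\pm,\fl)$ form a spectral datum, and $\fo_\pm^\perp=T\oplus\fo_\pm$.
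\end{prop}

\begin{proof}
By density and \eqref{cap}, $\fo_+$ is the closure of $\fL_-$, and
\[
\fG_+=\fL_+\oplus T\oplus\fo_+ .
\]
So $\fo_+$ is isotropic and orthogonal to $T$. An element of $\fL_+$ orthogonal to $\fo_+$ is orthogonal to all three summands, hence zero. This gives $\fo_+^\perp=T\oplus\fo_+$ and $\fL_+\cap\fo_+^\perp=0$. With the mirror statements, we have conditions (i) and (iii) of Definition~\ref{datum}.

For $u,v\in\fL$, the residue theorem gives $(u,v)_0=-(u,v)_+-(u,v)_-=0$. So $\fl\subset\fl^\perp$. Since $\fG_0=\fG+\fl$, it remains to show that every $v\in\fG\cap\fl^\perp$ lies in $\fL$.

Subtracting an element of $\fL$, we may assume $v\in\fo_+$. Subtracting then an element of $\fL_-$, we may also assume $v\in\fo_-^\perp$. For $u\in\fL_+$ we now have $(v,u)_+=-(v,u)_--(v,u)_0=0$. Also $v$ is orthogonal to $T\oplus\fo_+$. Hence $v=0$.
\end{proof}

\subsection{Bibliographical remarks and summary of the results}

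The recovery of a curve from the multipliers of a Lie algebra of loops is known from the theory of $r$-matrices; see Cherednik \cite{Ch} and Burban--Galinat \cite{BG}. Here the two isotropic subalgebras $\fL_\pm$ make $\beta$ continuous at both sets of poles. This is what produces a global 1-form.

\section{The sigma model of a spectral datum}

\subsection{The construction: proof of Theorem~\ref{A}(a)}\label{model}

Given a spectral datum, put
\[
\fL=\fG\cap\fl,\qquad \fL_\mp=\fL\cap\fo_\pm,\qquad T=\fL\cap\fo_+^\perp\cap\fo_-^\perp .
\]
The two subspaces in condition (iii) are the orthogonals of each other. By duality, each is a complement of $\fG$ in $\fG_{\mathbb A}$. Decomposing elements of $\fG_+$ accordingly, we get
\begin{equation}\label{alg}
\fG_+=\fL_+\oplus\fo_+^\perp,\qquad \fo_+^\perp=T\oplus\fo_+ .
\end{equation}

Let $\Delta$ be a union of disjoint closed discs centred at $\Sigma_+$. We take them so small that $\Delta\setminus\Sigma_+$ contains no point of $\Sigma_-$, no branch point and no pole of $\omega$. We also require that a fixed $k$-basis of $\fG$ be a holomorphic frame of $\ad P$ over $\Delta\setminus\Sigma_+$.

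Let $\fB$ be the Banach Lie algebra of combinations of this basis whose coefficients are absolutely convergent Fourier series on $\partial\Delta$. It carries the nondegenerate invariant form
\[
\beta(u,v)=\frac1{2\pi i}\oint_{\partial\Delta}\langle u,v\rangle\,\omega .
\]
Let $\fB_-$ consist of the elements extending inside $\Delta$ as holomorphic sections of $\ad P$. Let $\fB_+$ consist of those extending outside $\Delta$ with expansions in $\fo_-\oplus\fl$. These are closed subalgebras. By the residue theorem they are isotropic and orthogonal to $T$.

\begin{lemma}
$\fB=\fB_+\oplus T\oplus\fB_-$, and $\fB_\pm^\perp=T\oplus\fB_\pm$.
\end{lemma}

\begin{proof}
The $\fo_p$ define a vector bundle $V$ on $C'$. The boundary values of its sections inside and outside $\Delta$ span a subspace of $\fB$ of codimension $\dim H^1(C',V)<\infty$. Since $\fl$ has finite codimension in $\fo_0$, the sum $\fB_++T+\fB_-$ has finite codimension. It is therefore closed. By \eqref{alg} it contains the Laurent polynomials, so it is $\fB$.

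In a relation $u_++t+u_-=0$, the element $u_+$ extends meromorphically to $C'$ and so lies in $\fL_+$. By \eqref{alg} the relation is trivial. Finally, an element of $\fB_\mp$ orthogonal to $\fB_\pm$ is orthogonal to $\fB$, hence zero.
\end{proof}

For $\gamma\in\exp\fB$ near $1$, put $\fB'_+=\Ad\gamma^{-1}\fB_+$ and $T_\gamma=(\fB'_+)^\perp\cap\fB_-^\perp$. The decomposition of the lemma persists:
\begin{equation}\label{moving}
\fB=\fB'_+\oplus T_\gamma\oplus\fB_- .
\end{equation}
A \emph{slice} is a holomorphic germ $\gamma\colon(N,x)\to(\exp\fB,1)$ whose differential at $x$ is an isomorphism onto $T$. An example is $\exp\colon T\to\exp\fB$. Given a slice, decompose
\begin{equation}\label{MC}
\gamma^{-1}d\gamma=-\Ad\gamma^{-1}a'+\ph+b,\qquad a'\in\fB_+,\quad\ph\in T_\gamma,\quad b\in\fB_- ,
\end{equation}
and put
\[
D^-=d+b,\qquad D^+=d+b+\ph=\gamma^{-1}\circ(d+a')\circ\gamma,\qquad g=\beta(\ph,\ph).
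\]
Near $x$, $\ph$ is an isomorphism $TN\to T_\gamma$, and $g$ is a metric.

By the inverse function theorem, every slice can be written $h_+\exp(t)\,h_-$. Here $h_\pm$ takes values in $\exp\fB_\pm$, and $t\colon N\to T$ is a local biholomorphism. Replacing $\gamma$ by $\exp(t)$ changes $D^\pm$ by the gauge transformation $h_-$. So the construction does not depend on the slice, and $N$ is the germ of $\exp\fB_+\backslash\exp\fB/\exp\fB_-$.

\begin{prop}\label{lax}
The connections $D^\pm$ satisfy \eqref{L} for the metric $g$ and the 3-form $H=\beta([\ph,\ph],\ph)$, and $dH=0$.
\end{prop}

\begin{proof}
The connection $D^-$ preserves $\fB_-$, and its curvature lies in $\fB_-$. So it induces a metric connection $\nabla^-$ on $\fB_-^\perp/\fB_-\cong TN$. Likewise $D^+$ and $\fB'_+$ give a metric connection $\nabla^+$. Substitute first $D^-_Y=D^+_Y-\ph Y$ and then $D^+_X=D^-_X+\ph X$. This gives
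\[
[D^+_X,D^-_Y]=D^+_{[X,Y]}-\ph(\nabla^+_XY)+u_+=D^-_{[X,Y]}-\ph(\nabla^-_YX)+u_-
\]
with $u_+\in\fB'_+$ and $u_-\in\fB_-$. By \eqref{moving}, $u_\pm=0$ and $\nabla^+_XY-\nabla^-_YX=[X,Y]$. This is \eqref{L}.

The tensor $H=\nabla^+-\nabla^-$ is then the torsion of $\nabla^+$. As a difference of metric connections, it is a 3-form. So $\nabla^\pm=\nabla^g\pm\frac12H$, and \eqref{e2} gives the formula for $H$. By \eqref{e2} and invariance,
\[
\beta(F^+(X,Y),F^-(Z,W))=\beta([F^-(Z,W),\ph X],\ph Y)=g(R^-(Z,W)X,Y).
\]
By the mirror computation this also equals $g(R^+(X,Y)Z,W)$. So $dH=0$ by \eqref{bismut}.
\end{proof}

Take the slice $\exp$, and let $\cP$ be obtained by gluing the parts of $P$ inside and outside $\pi^{-1}(\Delta)$ by means of $\gamma$. The connection $D^-$ is holomorphic inside, and $D^+$ is holomorphic outside. The form $\ph$ extends to both sides, with poles only over $\Sigma$. So we have a Lax pair with $S_\pm=\pi^{-1}(\Sigma_\pm)$, and \eqref{gH} holds.

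We check (A3). We have $\hol_+\subset\fB'_+$ and $\hol_-\subset\fB_-$. In the outer trivialization the coefficients of both connections have expansions in $\fl$. So an element $\ph X+u$ with no pole on $S_+$ lies in $\fB_-$, and one with no pole on $S_-$ lies in $\fB'_+$. Now (A3) follows from \eqref{moving}. \qed

\subsection{The converse: proof of Theorem~\ref{A}(b) and (c)}\label{converse}

\emph{Proof of {\rm(b)}.} Consider the datum of Proposition~\ref{isdatum}. The spaces $\fL$, $\fL_\pm$, $T$ attached to it in \S\ref{model} are those of Section~\ref{extract}. Take for $N$ a small coordinate ball centred at $x$.

Over $\pi^{-1}(\Delta)$, identify $\cP_y$ with $P$ by radial parallel transport for $D^-$. Over the closure of the complement, do the same with $D^+$. Write $D^-=d+b$ in the inner trivialization and $D^+=d+a'$ in the outer one. Let $\gamma$ be the transition function, so that $D^+=\gamma^{-1}\circ(d+a')\circ\gamma$ and $\gamma(x)=1$.

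In a radial trivialization, the Taylor coefficients of a section at $x$ are values of its iterated covariant derivatives. Lemma~\ref{stable} therefore shows that
\begin{align*}
F^-&\in\fB_-,&\ph&\in T\oplus\fB_-&&\text{in the inner trivialization,}\\
F^+&\in\fB_+,&\ph&\in T\oplus\fB_+&&\text{in the outer trivialization.}
\end{align*}
A connection form in radial gauge is an integral of its curvature. So $b\in\fB_-$ and $a'\in\fB_+$. Along rays, $\gamma^{-1}\partial_r\gamma=\ph(\partial_r)\in\fB$. Hence $\gamma$ is a slice, $\ph\in T_\gamma$, and \eqref{MC} holds.

Thus $D^\pm$ are the connections of the model. By \eqref{e1}, so are $\nabla^\pm$. The metrics $g$ and $\beta(\ph,\ph)$ are both $\nabla^-$-parallel, and they agree at $x$ by Theorem~\ref{twist}. So they are equal, and then so are the 3-forms. \qed

\medskip
\emph{Proof of {\rm(c)}.} Take two admissible Lax pairs for the same germ, with modules $\cL_1,\cL_2$ and forms $\beta_1,\beta_2$. Their direct sum satisfies \eqref{L}. So it defines a module
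\[
\cL=\cL_++\ph(\cT)+\cL_-\subset\cL_1\oplus\cL_2
\]
which projects onto both factors. The pull-backs of $\beta_1$ and $\beta_2$ to $\cL$ are parallel, and they agree on $\ph(\cT)\times\cL$. Since $\ph(\cT)$ generates $\cL$ under $D^\pm$, they are equal.

The forms on $\fL_1$ and $\fL_2$ are nondegenerate. So the space of values of $\cL$ at $x$ is the graph of an isomorphism $\fL_1\to\fL_2$, which preserves $\beta$ and $\fL_\pm$. The datum is determined by this structure. Indeed, $k$ and $\Sigma$ come from the centre of the algebra generated by $\ad\fL$. The set $\Sigma_\pm$ is where $\fL_\pm$ is unbounded. The algebras $\fo_\pm$ and $\fl$ are closures of $\fL_\mp$ and $\fL$, and $\omega$ is given by Theorem~\ref{twist}. \qed

\subsection{The example of the maximal determined elliptic systems}\label{example}

Let $\tau$ be an automorphism of $\g$ of order $k'\ge2$, with eigenspaces $\g_j$. Let $\alpha=\sum\alpha_j$ be the Maurer--Cartan form of a local section of $G\to N=G/G_0$. The maximal determined system of \cite{Kh} is the zero curvature equation for
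\[
a=\alpha_0+\sum_{j=1}^{k'-1}\lambda^{-j}\alpha_{-j},\qquad b=\alpha_0+\sum_{j=1}^{k'-1}\lambda^{j}\alpha_{j}.
\]
With $w=\lambda^{k'}$ and $X_j=\alpha_j(X)$, we have $\ph(X)=(1-w)\sum_{j=1}^{k'-1}\lambda^{-j}X_{-j}$.

Let $\fG$ be the algebra of $\tau$-equivariant rational maps. Let $\pi(\lambda)=w$, $\Sigma_+=\{0\}$, $\Sigma_-=\{\infty\}$, and
\[
\omega=\frac{dw}{(1-w)^2},\qquad \fl=\{u\in\fo_0:\ u=0\text{ at }w=1\}.
\]
Then $\fo_\pm^\perp$ consists of the elements with a pole of order at most $k'-1$ in $\lambda$. This accounts for the order $m=k'-1$ of the variational system. Condition (iii) holds because the sum $\g_0+\g_{-1}+\dots+\g_{-(k'-1)}$ is direct.

Both $a$ and $b$ are flat at $\lambda=1$, so $\hol_\pm\subset\fL_\pm$. Also $\ph(T_yN)=T$. This gives (A3). The proofs of Proposition~\ref{lax} and Theorem~\ref{A}(b) then show that the system is the model of this datum. Formula \eqref{gH} gives the Killing metric and
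\[
H(X,Y,Z)=\Bigl(\sum_{i+j+l=k'}-\sum_{i+j+l=2k'}\Bigr)\langle[X_{-i},Y_{-j}],Z_{-l}\rangle,\qquad 1\le i,j,l\le k'-1 .
\]

Condition (A1) holds because $\bigoplus_{j\neq0}\g_j$ generates a nonzero ideal of $\g$ as a subalgebra. Finally, for suitable $X$ the function $\langle\ph X,\ph X\rangle$ has poles at $0$ and $\infty$. So $\ad\ph X$ has an eigenvalue with a pole at each of these points, and (A2) follows.

\subsection{Bibliographical remarks and summary of the results}

Section~\ref{model} is a loop group version of the dressing cosets of Klim\v c\'{\i}k--\v Severa \cite{KS,Se}. Condition (iii) is the cohomological vanishing condition of \cite{CY}. What is added here is \S\ref{converse}: every admissible Lax pair arises in this way, and it determines a single datum.

\section{Two consequences}

\subsection{Involutivity: proof of Theorem~\ref{B}}

Put $\sigma^\pm=t\pm\sigma$. A point of the phase space is a smooth loop $f(\sigma)$ with a velocity field $\dot f$. Let $X=\frac12(\dot f+f')$ and $Y=\frac12(\dot f-f')$. A variation $\delta_i$ is described by $\xi_i=\delta_if$ and $\eta_i=\nabla^+_{\delta_i}Y$. The symplectic form of the sigma model is
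\[
\Omega(\delta_1,\delta_2)=\oint\bigl(g(\nabla^g_{\delta_1}\dot f,\xi_2)-g(\xi_1,\nabla^g_{\delta_2}\dot f)+H(f',\xi_1,\xi_2)\bigr)\,d\sigma .
\]
Substituting $\dot f=2Y+f'$ and integrating by parts gives
\begin{equation}\label{Omega}
\tfrac12\Omega(\delta_1,\delta_2)=\oint\bigl(g(\eta_1,\xi_2)-g(\xi_1,\eta_2)-g(\xi_1,\nabla^-_\sigma\xi_2+H(X,\xi_2))\bigr)\,d\sigma .
\end{equation}

The spatial Lax operator is $D_\sigma=D^+_\sigma+\ph(Y)=D^-_\sigma+\ph(X)$. By \eqref{e1},
\[
\Phi_i:=[D^+_{\delta_i},D_\sigma]=F^+(\xi_i,X)+\ph(\eta_i).
\]
The usual formula for the variation of a holonomy gives
\begin{equation}\label{dW}
\delta_iW_{p,\chi}=\oint\langle M_p,\Phi_i(p)\rangle\,d\sigma ,
\end{equation}
where $M_p$ is a periodic $D_\sigma$-parallel section, given by the gradient of $\chi$.

By \eqref{Omega} and \eqref{dW}, each $W_{p,\chi}$ has a Hamiltonian vector field. The bracket $\{W_{p,\chi},W_{q,\chi'}\}$ is holomorphic in $p$, $q$ and the point of the phase space. So it suffices to treat loops near $x$, and $p,q$ in a nonempty open set. By Theorem~\ref{A}(b) we may work in the model of \S\ref{model}. We assume that $\pi(q)$ lies outside $\Delta\cup\Sigma_-$, is neither a branch point nor a pole of $\omega$, and differs from $\pi(p)$.

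For each $\sigma$, choose a section $\zeta$ outside $\Delta$ with expansions in $\fo_-\oplus\fl$, except for a simple pole at $\pi(q)$ with $\Res(\zeta\omega)=M_q$. By \eqref{moving}, it becomes unique if we require $\zeta\in\fB_-^\perp$ in the inner trivialization. Write $\zeta\equiv\ph(\xi_1)$ modulo $\fB_-$, and put
\[
v=D_\sigma\zeta+F^+(\xi_1,X).
\]
Since $M_q$ is parallel, $v$ has no pole at $\pi(q)$. The formula $D_\sigma=D^+_\sigma+\ph(Y)$ shows that its expansions lie in $\fo_-^\perp\oplus\fl$. So $v\perp\fB'_+$.

Modulo $\fB_-^\perp$, the other formula for $D_\sigma$ and \eqref{e2} give $D_\sigma\zeta\equiv[\ph X,\ph\xi_1]\equiv F^+(X,\xi_1)$. So $v\perp\fB_-$. Hence $v=-\ph(\eta_1)$ for some $\eta_1$.

The variation $\delta_1=(\xi_1,\eta_1)$ satisfies $\Phi_1=-D_\sigma\zeta$. By \eqref{dW} and an integration by parts, $\delta_1W_{p,\chi}=0$.

It remains to identify $\delta_1$. Let $\delta_2$ be arbitrary. The residue theorem outside $\Delta$ gives
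\[
\langle M_q,\Phi_2(q)\rangle=-\beta(\zeta,\Phi_2)=\beta(\zeta,F^+(X,\xi_2))-g(\xi_1,\eta_2).
\]
Modulo $\fB_-$ we have $D_\sigma\ph(\xi_2)\equiv\ph(\nabla^-_\sigma\xi_2+H(X,\xi_2))+F^+(X,\xi_2)$. Pairing the equation $v=-\ph(\eta_1)$ with $\ph(\xi_2)$, we obtain
\[
\beta(\zeta,F^+(X,\xi_2))=g(\eta_1,\xi_2)+\partial_\sigma g(\xi_1,\xi_2)-g(\xi_1,\nabla^-_\sigma\xi_2+H(X,\xi_2)).
\]
Comparison with \eqref{Omega} gives $\delta_2W_{q,\chi'}=\frac12\Omega(\delta_1,\delta_2)$. So $\delta_1$ is a constant multiple of the Hamiltonian vector field of $W_{q,\chi'}$, and it annihilates $W_{p,\chi}$. \qed

\subsection{Holonomy: proof of Theorem~\ref{C}}

By \eqref{r} and density, the holonomy algebra $\h$ of $\nabla^-$ is the image of $\fo_+$ acting on
\[
T=\fo_+^\perp/\fo_+=\bigoplus_{p\in\Sigma_+}\fo_p^\perp/\fo_p .
\]
No summand is zero. Otherwise the generators of $\fL$ would lie in $\fo_p$, contradicting (A2).

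By hypothesis, the symmetric endomorphisms of $T$ commuting with $\h$ are scalars. So $\Sigma_+$ is a single point $p$. A local parameter $t$ at $p$ acts on $T$ symmetrically and nilpotently, so it acts as zero. Writing $\fo=\fo_p$, we have $t\fo^\perp\subset\fo$.

Let $\fo^\sharp=\{u:\langle u,\fo\rangle\subset\C[[t]]\}$, which contains $\fo$. If $m$ is the order of $\omega$ at $p$, then $\fo^\perp=t^{-m}\fo^\sharp$. Thus
\[
t^m\fo\subset\fo^\sharp,\qquad t^{1-m}\fo^\sharp\subset\fo .
\]
The second inclusion gives $m\le1$. The algebra $\fo/t\fo$ maps onto $\h$, which is reductive and, as $n\ge3$, not abelian. By Cartan's criterion its Killing form is nonzero. So $\fo\not\subset t\fo^\sharp$, and the first inclusion gives $m\ge0$.

\emph{The case $m=1$.} Here $\fo^\sharp=\fo$. So $\fo/t\fo$ is semisimple and $T=t^{-1}\fo/\fo$ is its adjoint representation. This is the isotropy representation of a symmetric pair of group type.

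\emph{The case $m=0$.} Put $\fr=t\fo^\sharp$. Then $\fr/t\fo\cong T$ is the kernel of the Killing form of $\fo/t\fo$, so it is a solvable ideal. Its image in $\h$ is therefore central, and consists of commuting semisimple operators. These are the adjoint operators of the Lie algebra $\fr/t\fo$. Commuting adjoint operators have square zero, so they vanish. Hence $[\fr,\fr]\subset t\fo$.

With $s=\sqrt t$, it follows that $\tilde\fo=\fo\oplus s^{-1}\fr$ is a Lie algebra over $\C[[s]]$. Its reduction is the $\mathbb Z_2$-graded algebra
\[
\tilde\fo/s\tilde\fo=\fo/\fr\ \oplus\ T .
\]
The Killing form of this algebra is nondegenerate on $\fo/\fr$, by the definition of $\fr$. On $T$ it is a nonzero multiple of $g$. So we have a semisimple symmetric pair with isotropy representation $T$.

If $\nabla^+$ satisfies the same hypothesis, the mirror argument applies to $\Sigma_-$. Since $\omega$ has no zero outside $\Sigma$, its divisor has degree at most $2$. So $C'$ has genus at most $2$.

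Finally, a semisimple symmetric pair gives a curvature tensor with values in $\h$ and nonzero Ricci tensor. All curvature tensors with values in $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$, $\g_2$ or $\mathfrak{spin}(7)$ are Ricci flat \cite[Ch.~10]{Be}. This proves the last assertion. \qed

\subsection{Bibliographical remarks and summary of the results}

The section $\zeta$ in the proof of Theorem~\ref{B} plays the part of the $r$-matrix of \cite{Ma,Vi} applied to $M_q$. Here its existence is deduced from the Lax pair. Theorem~\ref{C} is a partial converse to the integrability of symmetric space models \cite{EF}, and it assumes no isometry of the target.

\end{document}
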